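\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \d=\delta
\let \a=\alpha
\let \ga=\gamma
\let \si=\sigma
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\MS}{{\mathscr S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Maximally modulated square functions]
{On aperture-weighted estimates for maximally modulated square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{\a,\psi}$ be the conical square function of aperture $\a$, and let
$\MS_{\a,\psi}(f)=\sup_{\xi}S_{\a,\psi}(e^{-i\xi\cdot}f)$ be the corresponding operator of Carleson type.
We prove that, up to logarithmic factors,
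$$\|\MS_{\a,\psi}\|_{L^p(w)}\lesssim \a^n[w]_{A_p}^{\frac{1}{p-1}}\qquad(1<p\le 2).$$
Both powers are optimal, even without the supremum. In particular, maximal modulation does not raise the $A_2$ exponent
of the square function. We also show that $\MS_{\a,\psi}$ is not of weak type $(1,1)$, and that its behaviour near $L^1$
forces a power loss in the usual approach by sparse domination. Our proof rests instead on an entropy argument and does not use Carleson's theorem.
\end{abstract}

\keywords{Littlewood-Paley operators, maximal modulations, sharp weighted inequalities, entropy.}

\subjclass[2020]{42B20, 42B25}

\maketitle

\section{Introduction}
Fix a kernel $\psi$ on $\R^n$ with mean value zero such that, for some $0<\e\le 1$,
\begin{equation}\label{cond}
|\psi(x)|\le c(1+|x|)^{-n-\e},\qquad \|\psi(\cdot+h)-\psi\|_{L^1}\le c|h|^{\e}.
\end{equation}
Write $\psi_t=t^{-n}\psi(\cdot/t)$. For $\a\ge1$ and $f\in L^1((1+|x|)^{-n-\e}dx)$, put
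$$
S_{\a,\psi}(f)(x)=\left(\iint_{|y-x|<\a t}|f*\psi_t(y)|^2\frac{dydt}{t^{n+1}}\right)^{1/2}.
$$
We denote by $\av{f}_Q$ the average of $f$ over a cube $Q$, and set $\av{f}_{q,Q}=\av{|f|^q}_Q^{1/q}$.
The $A_p$ characteristic of a weight is $[w]_{A_p}=\sup_Q\av{w}_Q\av{w^{-1/(p-1)}}_Q^{p-1}$.

A. Lerner \cite{L1,L2} showed that
\begin{equation}\label{ler}
\|S_{\a,\psi}\|_{L^p(w)}\le c_{p,n,\psi}\a^n[w]_{A_p}^{\max(\frac12,\frac1{p-1})}\qquad(1<p<\infty),
\end{equation}
and that neither power can be lowered in general. His proof starts from the weak type $(1,1)$ and passes to a sparse operator.
The same route gives the sharp weighted bounds for Calder\'on-Zygmund operators.

Much less is known for modulation invariant operators. Let $e_\xi(x)=e^{-i\xi\cdot x}$, and define
$$\MS_{\a,\psi}(f)(x)=\sup_{\xi\in\R^n}S_{\a,\psi}(e_\xi f)(x).$$
This operator is related to the square function as the Carleson operator \cite{C} is related to the Hilbert transform.
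Weighted inequalities for maximal modulations go back to \cite{HY}; see also \cite{GMS,DoL,Be}.
The dependence on $[w]_{A_p}$ was studied by F. Di Plinio and A. Lerner \cite{DL}. In essence, one dominates the operator by a sparse operator with
$L^q$ averages, paying a constant $C_q$, and then takes $q'\simeq[w]_{A_2}$. The result is the bound $C_q[w]_{A_2}$.
For the Carleson operator the known weak $L^q$ estimates have order $q'$ (see \cite{DF}), and this leads to the exponent $2$.

For $\MS_{\a,\psi}$ no refinement of $C_q$ can make this scheme give the exponent $1$. Indeed, $C_q$ controls the weak type $(q,q)$ norm,
and by Theorem~\ref{weak} below this norm is at least of order $(q'/\log q')^{1/4}$. So the scheme cannot go below the exponent $5/4$.

Our main result says that the true exponent is nevertheless $1$. Set $\ga(\a)=\a^n\sqrt{\log(2\a)}$.

\begin{theorem}\label{main}
Let $1<p<\infty$, $\a\ge 1$ and $w\in A_p$. Then
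$$
\|\MS_{\a,\psi}\|_{L^p(w)}\le c_{p,n,\psi}\,\ga(\a)\,[w]_{A_p}^{\frac{\max(2,p)}{2(p-1)}}\log^{3/2}(e[w]_{A_p}).
$$
\end{theorem}

Since $S_{\a,\psi}\le\MS_{\a,\psi}$, the power of $\a$ is optimal for all $p$, and the power of $[w]_{A_p}$ is optimal for $1<p\le 2$.
We have not determined the optimal power for $p>2$, and we do not know whether the logarithms are needed.

Theorem \ref{main} follows from a two-weight inequality. For $r\ge2$, let
$$[u,\si]_r=\sup_Q\av{u}_Q\av{\si}_{r',Q}.$$

\begin{theorem}\label{two}
Let $r\ge 2$. If $u\ge0$ and $\si>0$, with $u,\si^{r'}\in L^1_{\rm loc}$, then
$$
\int_{\R^n}\MS_{\a,\psi}(f)^2u\le c_{n,\psi}\,\ga(\a)^2\,r\log^3r\,[u,\si]_r\int_{\R^n}|f|^2\si^{-1}.
$$
\end{theorem}

When $r$ stays bounded, the logarithm of the weight disappears. In particular, the inequality of Chang, Wilson and Wolff \cite{CWW} survives maximal modulation
with a single Hardy-Littlewood maximal operator $M$.

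\begin{cor}\label{corol}
{\rm (i)} For every weight $u$,
$$\int_{\R^n}\MS_{\a,\psi}(f)^2u\le c_{n,\psi}\ga(\a)^2\int_{\R^n}|f|^2Mu.$$

{\rm (ii)} If $2\le p<\infty$ and $1\le s<p$, then
$$\|\MS_{\a,\psi}\|_{L^p(w)}\le c_{p,s,n,\psi}\ga(\a)[w]_{A_s}^{1/2}.$$
\end{cor}

Near $L^1$, on the other hand, modulation does cost a power.

\begin{theorem}\label{weak}
Let $\psi\not\equiv0$. There are $c,C>0$ such that for $1<q\le 2$,
$$
c\,(q'/\log q')^{1/4}\le\|\MS_{1,\psi}\|_{L^q\to L^{q,\infty}}\le C\,(q')^{1/2}\log^{3/2}q'.
$$
\end{theorem}

We now outline the proof of Theorem \ref{two}. On a cube we regard a majorant $\mu$ of $|f|$ as a probability measure; its entropy is $O(r)$.
We have to estimate the quadratic variation of the martingales generated by the characters $e_\xi$, uniformly in $\xi$.
Along a chain of dyadic cubes we approximate $\mu$ by the exponential of a trigonometric polynomial, so that all local Fourier coefficients agree to within $\la$.
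On average, $O(r/\la^2)$ frequencies suffice. This is a local and adaptive form of M.-C. Chang's lemma on large spectra \cite{Ch},
and the entropy argument for it follows an idea of J. Lee \cite{Lee}.
Next, a packing argument on a torus shows that such a density looks the same at all scales, apart from a set of scales whose size is almost
\emph{linear} in the number of frequencies. Therefore we may let $\xi$ change $r$ times along the chain at no extra cost.
The two factors of $r$ that are multiplied in the sparse approach are thus added here.
Very small increments are handled separately, by a supermartingale and an almost orthogonality argument in the manner of Hal\'asz.

Section 2 reduces the problem to dyadic operators and contains a martingale lemma. The key local estimate is obtained in Section 3.
Theorems \ref{main} and \ref{two} and Corollary \ref{corol} are proved in Section 4, and Theorem \ref{weak} in Section 5.
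Section 6 lists the questions that remain.

\section{Preliminaries}
\subsection{Known facts}
Let $w\in A_p$ and $\si=w^{-1/(p-1)}$. By the sharp reverse H\"older inequality \cite{HP}, there is $c_n\ge2$ such that for all cubes $Q$,
\begin{equation}\label{rh}
\av{\si}_{r',Q}\le2\av{\si}_Q,\qquad\text{where } r=c_n[w]_{A_p}^{1/(p-1)}.
\end{equation}
By Buckley's theorem \cite{B}, $\|M\|_{L^{p'}(\si)}\le c_{p,n}[w]_{A_p}$.
By sharp extrapolation \cite{D}, a bound $\varphi([w]_{A_2})$ on $L^2(w)$ for all $w\in A_2$, with $\varphi$ increasing, implies the bound
$c\varphi(c[w]_{A_p}^{1/(p-1)})$ on $L^p(w)$ for $1<p<2$.

For probability measures $\nu,\pi$, let $D(\nu\|\pi)=\int\log\frac{d\nu}{d\pi}\,d\nu\ge0$. Given a finite partition, the chain rule
writes $D(\nu\|\pi)$ as the relative entropy of the two induced distributions plus the $\nu$-average of the relative entropies of the conditional measures.
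We also use Pinsker's inequality $\|\nu-\pi\|_{L^1}^2\le2D(\nu\|\pi)$, and Hoeffding's lemma
\begin{equation}\label{hoef}
\log\int e^{\la h}d\pi\le\la\int h\,d\pi+\frac{\la^2}{2}\qquad(-1\le h\le1).
\end{equation}

\subsection{Reduction to dyadic operators}
There are $2^n$ dyadic grids ${\mathscr D}_i$ such that every cube is contained in a cube from one of them with at most six times its side length \cite{HP}.
For a dyadic cube $Q$ and $m\ge1$, let $E_{Q,m}$ be the operator of averaging over the $2^{mn}$ dyadic subcubes of $Q$ with side length $2^{-m}\ell_Q$. Put
$$
d_{Q,m}(g)=\av{|E_{Q,m}g-\av{g}_Q|}_Q,\qquad D^i_mg=\Big(\sum_{Q\in{\mathscr D}_i}d_{Q,m}(g)^2\chi_Q\Big)^{1/2}.
$$

\begin{lemma}\label{red}
There are numbers $b_m\ge0$, independent of $g$, such that $\sum_mb_m\sqrt m\le c_{n,\psi}\ga(\a)$ and
$$S_{\a,\psi}(g)\le\sum_{i=1}^{2^n}\sum_{m=1}^\infty b_mD^i_mg.$$
\end{lemma}

\begin{proof}
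Fix $x\in\R^n$ and $k\in{\mathbb Z}$, and set $\ell=\a2^k$. Let ${\mathcal H}$ be the space $L^2(dydt/t^{n+1})$ on the region
$\{|y-x|<\a t,\ 2^k\le t<2^{k+1}\}$. Define $\Phi:\R^n\to{\mathcal H}$ by $\Phi(z)(y,t)=2^{kn}\psi_t(y-x-\ell z)$.
The part of $S_{\a,\psi}(g)(x)$ that comes from this region equals
$$\a^n\Big\|\int\Phi(z)g(x+\ell z)dz\Big\|_{\mathcal H}.$$
By (\ref{cond}), $\|\psi(\cdot+h)-\psi\|_{L^2}\le c|h|^{\e/2}$, and so
$$
\int\Phi=0,\quad \|\Phi(z)\|\le c(1+|z|)^{-n-\e},\quad \|\Phi(z)-\Phi(z')\|\le c(\a|z-z'|)^{\e/2}.
$$
We split $\Phi$ in the usual way (cf. \cite{W}). Take a smooth $\zeta\ge0$ supported in the unit ball and equal to $1$ near the origin, let $\zeta_j=\zeta(2^{-j}\cdot)$, and put
$$
\Psi_j=\zeta_j\Big(\Phi-\frac{\int\zeta_j\Phi}{\int\zeta_j}\Big),\qquad \Phi_0=\Psi_0,\qquad \Phi_j=\Psi_j-\Psi_{j-1}\quad(j\ge1).
$$
Then $\Phi=\sum_j\Phi_j$. The function $\Phi_j$ has mean zero, is supported in $B(0,2^j)$, is bounded by $c2^{-j(n+\e)}$, and satisfies the same H\"older estimate as $\Phi$.

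Choose a cube $Q\supset B(x,2^j\ell)$ in one of the grids with $\ell_Q\le 12\cdot2^j\ell$. Let $\phi=\Phi_j((\cdot-x)/\ell)$, and let $m_j$ be the least integer not smaller than
$\log_2(2\a)+j(1+2(n+\e)/\e)$. Abbreviating $E_m=E_{Q,m}$, we have
\begin{align*}
\int\phi g={}&\int_Q(E_{m_j}\phi)(E_{m_j}g-\av{g}_Q)\\
&+\sum_{m>m_j}\int_Q(E_m\phi-E_{m-1}\phi)(E_mg-\av{g}_Q).
\end{align*}
For $m>m_j$,
$$\|E_m\phi-E_{m-1}\phi\|_\infty\le c(\a2^{j-m})^{\e/2}\le c2^{-j(n+\e)}2^{-(m-m_j)\e/2}.$$
Therefore,
$$
\Big\|\int\Phi_j(z)g(x+\ell z)dz\Big\|\le c2^{-j\e}\sum_{m\ge m_j}2^{-(m-m_j)\e/2}d_{Q,m}(g).
$$
For fixed $j$, each $Q$ arises from boundedly many $k$. Taking the $\ell^2$ norm in $k$ gives the lemma with
$b_m=c\a^n\sum_{j:\,m_j\le m}2^{-j\e}2^{-(m-m_j)\e/2}$.
\end{proof}

\subsection{A martingale lemma}
Let $(X_k)_{k\ge0}$ be a complex martingale with $|X_k|\le1$. Write $\E_k$ for the conditional expectations, and set $v_k=\E_k|X_{k+1}-X_k|$.
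Given $0<\la\le1$, define $k_0=0$ and $k_{i+1}=\min\{k>k_i:|X_k-X_{k_i}|>\la\}$.

\begin{lemma}\label{mart}
There is a random variable $Y\ge0$ with $\Pb(Y>s)\le2e^{-s}$ for all $s>0$ such that, for all $t$,
\begin{align}
\sum_{k<t:\ |X_k|\le2\la}\min(v_k,\la)^2&\le c\la(1+Y),\label{ma}\\
\sum_{k<t}\min(v_k,\la)^2&\le c\la(1+Y)+c\sum_{i:\ k_{i+1}<t}|X_{k_{i+1}}-X_{k_i}|^2.\label{mb}
\end{align}
Here $c$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $B(z)=4-\sqrt{\la^2+|z|^2}$ is concave and $1$-Lipschitz, and $1\le B\le4$ for $|z|\le2$. Its Hessian is at most $-c/\la$ for $|z|\le3\la$. Hence, for $|z|\le2\la$ and all $h$,
$$B(z+h)\le B(z)+\nabla B(z)\cdot h-c\min(|h|^2/\la,|h|).$$
The last minimum is comparable to a convex function of $|h|$. Let $(z_k)$ be an adapted sequence with $|z_k|\le1$, and put
$g_k=\la^{-1}\min(v_k,\la)^2\chi_{\{|X_k-z_k|\le2\la\}}$. By Jensen's inequality,
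$$\E_kB(X_{k+1}-z_k)\le e^{-c'g_k}B(X_k-z_k).$$
Thus
$$Z_t=\prod_{k<t}e^{c'g_k}\frac{B(X_{k+1}-z_k)}{B(X_k-z_k)}$$
is a positive supermartingale with $Z_0=1$, and $\Pb(\log\sup_tZ_t>s)\le e^{-s}$.

For $z_k=0$ the quotients telescope to a number which is at least $1/4$. This gives (\ref{ma}).
Now take $z_k=X_{k_i}$ for $k_i\le k<k_{i+1}$, so that $|X_k-z_k|\le\la$ for all $k$. Over a block with $k_{i+1}<t$ the quotients telescope to at least
$\exp(-|X_{k_{i+1}}-X_{k_i}|)$, and over the remaining block to at least $1/4$. Since $|X_{k_{i+1}}-X_{k_i}|>\la$, we get (\ref{mb}).
We let $Y$ be the larger of the two variables $\log\sup_tZ_t$.
\end{proof}

\section{A key estimate}
Fix $m\ge1$ and a dyadic grid. Let ${\mathcal L}$ consist of its cubes whose generations lie in one residue class modulo $m$.
From now on the words \emph{child} and \emph{ancestor} refer to ${\mathcal L}$, so that a cube has $2^{mn}$ children, and we write $d_Q=d_{Q,m}$.
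All constants in this section depend only on $n$. In particular, they do not depend on $m$.

\begin{prop}\label{key}
Let $Q_0\in{\mathcal L}$ and $r\ge2$, and let $\mu>0$ be an integrable function on $Q_0$ with
\begin{equation}\label{top}
\av{\mu}_{r',Q_0}\le4\av{\mu}_{Q_0}.
\end{equation}
Let ${\mathcal F}\subset{\mathcal L}$ be a finite family of subcubes of $Q_0$. There is a family ${\mathcal X}\subset{\mathcal L}$ of pairwise disjoint subcubes of $Q_0$,
of total $\mu$-measure at most $\mu(Q_0)/20$, with the following property. If no cube of ${\mathcal C}\subset{\mathcal F}$ is contained in a cube of ${\mathcal X}$, then for every weight $u$,
$$
\int\sup_\xi\Big(\sum_{Q\in{\mathcal C}}d_Q(e_\xi\mu)^2\chi_Q\Big)u\le c\,r\log^3r\,\Big(\max_{Q\in{\mathcal C}}\av{\mu}_Q\av{u}_Q\Big)\mu(Q_0).
$$
\end{prop}

The proof occupies the rest of the section.

\subsection{Notation and stopping times}
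Let $\Pb=\mu\,dy/\mu(Q_0)$, and let $\Pb_Q$ be $\Pb$ conditioned on $Q$. For $y\in Q_0$, let $Q_k=Q_k(y)$ be the cube of ${\mathcal L}$ with side length
$\ell_k=2^{-mk}\ell_{Q_0}$ that contains $y$. Fix $T$ such that all cubes of ${\mathcal F}$ have side length at least $\ell_T$. All the constructions below are carried out
for $0\le k\le T$. The symbols $\E$ and $\E_k$ refer to $\Pb$ and to this filtration. Put
$$X_k^\xi=\E_ke_\xi,\qquad v_k^\xi=\E_k|X_{k+1}^\xi-X_k^\xi|.$$
We write $v_Q^\xi$ for the value of $v_k^\xi$ on a cube $Q$ of side length $\ell_k$. Since $\av{e_\xi\mu}_{Q_k}=\av{\mu}_{Q_k}X_k^\xi$ and $|X_k^\xi|\le1$,
\begin{equation}\label{split}
d_Q(e_\xi\mu)\le\av{\mu}_Qv_Q^\xi+d_Q(\mu).
\end{equation}

Let $H$ be the entropy of $\Pb$ relative to normalized Lebesgue measure on $Q_0$. By Jensen's inequality and (\ref{top}),
$$H\le\frac1{r'-1}\log\E\big(\mu/\av{\mu}_{Q_0}\big)^{r'-1}\le r\log4\le2r.$$
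Pinsker's inequality and the chain rule give
\begin{equation}\label{pin}
\sum_{Q\in{\mathcal F}}\big(d_Q(\mu)/\av{\mu}_Q\big)^2\mu(Q)\le2H\mu(Q_0)\le4r\mu(Q_0).
\end{equation}

Let $\tau_1=0$, and let $\tau_{j+1}$ be the first $k>\tau_j$ for which $\av{\mu}_{Q_k}/\av{\mu}_{Q_{\tau_j}}\notin[\frac12,2]$.
Denote by $t_j$ the ratio of the values of $\av{\mu}_{Q_k}$ at the times $\min(\tau_{j+1},T)$ and $\min(\tau_j,T)$.
As $1/\av{\mu}_{Q_k}$ is a martingale, $\E(1/t_j)=1$. Hence
$$\E\log t_j=\E(\log t_j-1+1/t_j)\ge\tfrac16\Pb(\tau_{j+1}\le T).$$
The left-hand sides add up to at most $H$, and so
\begin{equation}\label{epochs}
\E\,\#\{j:\tau_j\le T\}\le1+6H\le13r.
\end{equation}

Finally, let $\d$ be the power of $2$ in $(\frac1{4r},\frac1{2r}]$, and let $\Lambda$ be the set of powers of $2$ in $[\d/16,1]$.

\subsection{Approximation of $\mu$}
A \emph{test at} $Q$ is a function $G=e_\xi\sum_{Q'}c_{Q'}\chi_{Q'}$, where $Q'$ runs over the children of $Q$ and $|c_{Q'}|\le1$. We call $\xi$ its frequency.

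Fix $\la\in\Lambda$. We construct probability measures $\pi_Q$ on the cubes $Q$, from the top down. At $Q_0$ we start with normalized Lebesgue measure $\pi$.
At any other cube we start with the measure of its parent, restricted and normalized. As long as there is a test $G$ at $Q$ with
$${\rm Re}\int G\,d(\Pb_Q-\pi)>\la,$$
we replace $\pi$ by the normalization of $e^{\la{\rm Re}\,G}\pi$. Call this step a \emph{correction}. By (\ref{hoef}), a correction lowers $D(\Pb_Q\|\pi)$ by at least $\la^2/2$.
So the process stops, at a measure $\pi_Q$ satisfying
\begin{equation}\label{model}
\sum_{Q'}\Big|\int_{Q'}e_\xi\,d(\Pb_Q-\pi_Q)\Big|\le\la\qquad\text{for all }\xi\in\R^n.
\end{equation}
By the chain rule, passing to the children does not increase the average of the relative entropy. Hence the number $J_\la(y)$ of corrections made at the cubes
$Q_0,Q_1(y),\dots,Q_T(y)$ satisfies
\begin{equation}\label{J}
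\E J_\la\le2H/\la^2\le4r/\la^2.
\end{equation}

Call $Q_k$ \emph{exceptional} if $\#\{j:\tau_j\le k\}>10^3r$, or if the number of corrections made at $Q_0,\dots,Q_k$, added over $\la\in\Lambda$, exceeds $L=c_0r^3$.
Let ${\mathcal X}$ be the family of maximal exceptional cubes. By (\ref{epochs}) and (\ref{J}), their total probability is at most $1/20$ if the absolute constant $c_0$ is large. Put
$$I_j=I_j(y)=\{k\le T:\ \tau_j\le k<\tau_{j+1},\ Q_k(y)\text{ is not exceptional}\}.$$
These are disjoint intervals of integers, and they are empty for $j>10^3r$.

\subsection{Counting the large increments}
Fix $y$. We say that an interval of integers is $\la$-\emph{quiet} for $\xi$ if there is $z\in{\mathbb C}$ such that
$$\E_k|X_{k+1}^\xi-z|\le3\la$$
at $y$ for all $k$ in the interval. Let $N_\la^\xi(I)$ be the least number of pieces in a partition of $I$ into single points and intervals that are $\la$-quiet for $\xi$.
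The essential point of the next lemma is that the supremum stands inside the sum.

\begin{lemma}\label{quiet}
For all $y\in Q_0$ and $\la\in\Lambda$,
$$\sum_j\sup_\xi N_\la^\xi(I_j)\le c(J_\la(y)+r)\log^2r.$$
\end{lemma}

\begin{proof}
Choose an arbitrary frequency $\xi_j$ for each nonempty $I_j$. Let $\Xi$ consist of the $\xi_j$, of $0$, and of the frequencies of the corrections made (for this $\la$) at the non-exceptional cubes containing $y$.
Then $\#\Xi\le c(J_\la+r)$. For $h\in\R^n$, set
$$\|h\|_\Xi=\max_{\xi\in\Xi}|e_\xi(h)-1|.$$
The quantity $\|h-h'\|_\Xi$ is a translation invariant pseudometric. Let $\kappa=c_1\la/L$, where $c_1=c_1(n)$ is small. Note that $\log(1/\kappa)\le c\log r$.

Let ${\mathcal N}(\rho)$ be the largest number of points in $[-\rho,\rho]^n$ whose mutual distances in this pseudometric exceed $\kappa$. Then $1\le{\mathcal N}(\rho)\le(8/\kappa)^{\#\Xi}$.
Divide the nonnegative integers $k$ into the blocks on which the nonincreasing function $\lfloor\log_2{\mathcal N}(4\ell_k)\rfloor$ is constant. There are at most $c(J_\la+r)\log r$ blocks.
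Put $k_*=1+\lceil\log_2(8/\kappa)\rceil$. Mark the last $k_*$ points of each finite block (all its points, if there are fewer), and mark every $k$ at which a correction is made.
Treat the marked points as single pieces, and cut the rest of each $I_j$ into maximal intervals of unmarked points. Each such interval lies in one block, and the total number of pieces is at most $c(J_\la+r)\log^2r$.
It remains to show that such an interval $[a,b]\subset I_j$ is $\la$-quiet for $\xi_j$.

Set $\ell=\ell_{b+1}$ and $\rho=8\ell_{b+k_*}\le\kappa\ell$. We claim that
\begin{equation}\label{kron}
\begin{gathered}
\text{for every }h\in[-2\ell_a,2\ell_a]^n\text{ there is }h'\in[-\rho,\rho]^n\\
\text{such that }\|h-h'\|_\Xi\le\kappa.
\end{gathered}
\end{equation}
Suppose this fails for some $h$, and let $A\subset[-\rho/2,\rho/2]^n$ be a set that realizes ${\mathcal N}(\rho/2)$. The points of $A$ and of $A+h$ are then all at mutual distances greater than $\kappa$, so
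${\mathcal N}(4\ell_a)\ge2{\mathcal N}(4\ell_{b+k_*})$. This is impossible, because $a$ and $b+k_*$ lie in the same block.

No corrections are made at $Q_a,\dots,Q_b$, and the coefficients $c_{Q'}$ of the earlier corrections are constant on $Q_a$. Hence $\pi_{Q_a},\dots,\pi_{Q_b}$ are normalized restrictions of one function
$$W=\exp\Big(\la\sum_l{\rm Re}\,(c_le_{\eta_l})\Big),\qquad|c_l|\le1,\quad\eta_l\in\Xi,$$
where the sum has at most $L$ terms. This formula defines $W$ on all of $\R^n$. If $\|h\|_\Xi\le\kappa$ and $\xi\in\Xi$, then
\begin{equation}\label{ap}
|(We_\xi)(\cdot+h)-We_\xi|\le cL\kappa W\le W.
\end{equation}

Fix a cube $P\in{\mathcal L}$ of side length $\ell$ in $Q_a$. Let $P_1$ be a cube of side length $\rho$ that meets the $\rho$-neighbourhood of $P$, and let $P_2\subset P$ be another cube of side length $\rho$.
By (\ref{kron}) and (\ref{ap}), $\int_{P_1}W\le2\int_{3P_2}W$. There are at least $c(\ell/\rho)^n$ disjoint cubes $3P_2$ in $P$, and so $\int_{P_1}W\le c(\rho/\ell)^n\int_PW$.
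Covering the boundary strip of $P$ by $c(\ell/\rho)^{n-1}$ cubes $P_1$, we obtain
$$\int_{P\triangle(P+h')}W\le c\kappa\int_PW\qquad(h'\in[-\rho,\rho]^n).$$
Combining this with (\ref{kron}) and (\ref{ap}) gives
$$|\av{We_\xi}_{P'}-\av{We_\xi}_P|\le cL\kappa\av{W}_P\qquad(\xi\in\Xi)$$
for every translate $P'\subset Q_a$ of $P$. By averaging, the same holds for every $P'\in{\mathcal L}$ in $Q_a$ of side length at least $\ell$.
We use this for $\xi=0$ and $\xi=\xi_j$, and put $z=\av{We_{\xi_j}}_P/\av{W}_P$. Then $|z|\le1$, and if $c_1$ is small enough,
$$\Big|\int_{P'}(e_{\xi_j}-z)W\Big|\le\la\int_{P'}W$$
for all these $P'$. In particular this holds for all children $Q'$ of $Q_k$, $a\le k\le b$. Applying (\ref{model}) with $\xi=\xi_j$ and $\xi=0$, we conclude that
$$\E_k|X_{k+1}^{\xi_j}-z|=\sum_{Q'}\Big|\int_{Q'}(e_{\xi_j}-z)\,d\Pb_{Q_k}\Big|\le3\la.\qedhere$$
\end{proof}

Define $V_j=\sum_{\la\in\Lambda}\la^2\sup_\xi N_\la^\xi(I_j)$. Since $\#\Lambda\le c\log r$, Lemma \ref{quiet} and (\ref{J}) yield
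\begin{equation}\label{V}
\E\sum_jV_j\le c\,r\log^3r.
\end{equation}
If $k,k'$ lie in one $\la$-quiet interval, then $v_k^\xi\le6\la$ and $|X_k^\xi-X_{k'}^\xi|\le6\la$. Every number in $(\d,2]$ belongs to $(6\la,12\la]$ for some $\la\in\Lambda$. Hence, for all $\xi$,
\begin{equation}\label{big1}
\sum_{k\in I_j:\ v_k^\xi>\d}(v_k^\xi)^2\le cV_j.
\end{equation}
In the same way, if $k_0<k_1<\cdots$ belong to $I_j$ and $|X_{k_{i+1}}^\xi-X_{k_i}^\xi|>\d$ for all $i$, then
\begin{equation}\label{big2}
\sum_i|X_{k_{i+1}}^\xi-X_{k_i}^\xi|^2\le cV_j.
\end{equation}

\subsection{The small increments}
Put $s_k^\xi=\E_k|X_{k+1}^\xi|$, so that $|X_k^\xi|\le s_k^\xi$ and $v_k^\xi\le2s_k^\xi$.

Let $\la\le\d$ be a power of $2$. We select frequencies from the top down. Suppose that $\eta_1,\dots,\eta_{i-1}$ have been selected at $Q_k$ and its ancestors.
If there is $\xi$ such that $s_k^\xi>\la/2$ on $Q_k$ and
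$$|\xi-\eta_l|\,\ell_{k+1}\ge i^3\qquad(l<i),$$
we select $\eta_i=\xi$ at $Q_k$ and repeat. By the Riemann-Lebesgue lemma this ends after finitely many steps, and then we pass to the children.
Let $K_\la(y)$ be the number of frequencies selected at the cubes containing $y$. By construction, if $s_k^\xi(y)>\la/2$, then some $\eta_i$ selected at $Q_k(y)$ or at an ancestor satisfies
\begin{equation}\label{near}
|\xi-\eta_i|\,\ell_{k+1}\le(K_\la(y)+1)^3.
\end{equation}

\begin{lemma}\label{hal}
We have $\E\log(1+K_\la)\le c\,r\log(1/\la)$.
\end{lemma}

\begin{proof}
On each cube $Q$ at which an $i$th frequency $\eta_i$ is selected, let $G_i$ be a test with this frequency such that $\int G_i\,d\Pb_Q>\la/2$. These cubes are disjoint, and we put $G_i=0$ elsewhere.
Let $l<i$. On each child of such a cube, $G_i\overline{G_l}$ is a constant multiple of $e_{\eta_i-\eta_l}$. The separation condition therefore gives $|\av{G_i\overline{G_l}}_{Q_0}|\le ci^{-3}$.
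Hence $G=\frac1K\sum_{i\le K}G_i$ satisfies $|G|\le1$ and $\av{|G|^2}_{Q_0}\le c/K$. By H\"older's inequality and (\ref{top}),
$$\frac\la2\,\Pb(K_\la\ge K)\le\E G\le4\av{G}_{r,Q_0}\le4(c/K)^{1/r}.$$
Integrating this tail estimate proves the lemma.
\end{proof}

\begin{lemma}\label{qv}
We have
$$\E\sum_j\sup_\xi\sum_{k\in I_j}(v_k^\xi)^2\le c\,r\log^3r.$$
\end{lemma}

\begin{proof}
Let $\la\le\d$ be a power of $2$, and let $i,j\ge1$. Consider the later of $\tau_j$ and the time at which $\eta_i$ is selected; it is a stopping time.
Conditionally on this time, apply Lemma \ref{mart} to the martingale $X^{\eta_i}$ started there. Denote the resulting variable by $Y_{i,j}$, and let it be $0$ if the time is never reached.
Then
$$\Pb\big(Y_{i,j}>s+2\log(ij)\text{ for some }i,j\big)\le ce^{-s}.$$
By Lemma \ref{hal}, the variable
$$Y_\la=\log(1/\la)+\log(1+K_\la)+\max\{Y_{i,j}:i\le K_\la,\ j\le10^3r\}$$
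satisfies $\E Y_\la\le c\,r\log(1/\la)$. (An empty maximum is $0$.)

Fix $y$, $j$ and $\xi$. For $k\in I_j$ let $\rho_k=\max\{s_l^\xi:l\in I_j,\ l\le k\}$. If $\rho_k=0$, then $v_k^\xi=0$. The other $k\in I_j$ are divided into the intervals
$$I^\d=\{k:\rho_k>\d/2\},\qquad I^\la=\{k:\la/2<\rho_k\le\la\}\quad(\la<\d).$$
Suppose that $I^\la$ is not empty, and let $a$ be its first point. Then $s_a^\xi>\la/2$. Take $\eta=\eta_i$ as in (\ref{near}), with $k=a$. There is an integer $0\le k_*\le cY_\la$ such that
$$\theta_k:=\sqrt n\,|\xi-\eta|\,\ell_k\le\la2^{a+k_*-k}\qquad(k\ge a+k_*).$$
On $Q_k$ the function $e_\xi$ differs from a unimodular multiple of $e_\eta$ by at most $\theta_k$. So
$$|X_k^\eta|\le|X_k^\xi|+\theta_k,\qquad v_k^\xi\le v_k^\eta+2\theta_k.$$
Estimating the first $k_*$ terms trivially, we get
\begin{equation}\label{stage}
\sum_{k\in I^\la}\min(v_k^\xi,\la)^2\le c\la^2Y_\la+2\sum_{k\in I^\la,\ k\ge a+k_*}\min(v_k^\eta,\la)^2.
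\end{equation}

If $\la<\d$, then $v_k^\xi\le2\la$ on $I^\la$, and $|X_k^\eta|\le2\la$ in the last sum. Thus (\ref{stage}) and (\ref{ma}) give
$$\sum_{k\in I^\la}(v_k^\xi)^2\le c\la Y_\la.$$
If $\la=\d$, we use (\ref{mb}) with $t$ corresponding to the time $\max I_j+1$. The martingale that defines $Y_{i,j}$ starts in $I_j$, not later than $a$, so (\ref{big2}) applies to it.
Together with (\ref{stage}) and (\ref{big1}), this gives
$$\sum_{k\in I^\d}(v_k^\xi)^2\le c\d Y_\d+cV_j.$$

These bounds do not depend on $\xi$. Summing them over $\la\le\d$ and $j\le10^3r$, and using (\ref{V}), we bound the expectation in the lemma by
$$c\,r\log^3r+c\,r^2\sum_{\la\le\d}\la\log(1/\la)\le c\,r\log^3r.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $A=\max_{Q\in{\mathcal C}}\av{\mu}_Q\av{u}_Q$, so that
\begin{equation}\label{A}
\av{\mu}_Q^2u(Q)\le A\mu(Q)\qquad(Q\in{\mathcal C}).
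\end{equation}
By (\ref{pin}), the second term in (\ref{split}) contributes at most $c\,rA\mu(Q_0)$.

For the first term, consider a non-exceptional cube $P$ of the form $Q_{\tau_j}$. Let ${\mathcal E}(P)$ be the family of all $Q_k(y)$ with $y\in P$ and $k\in I_j(y)$. These families partition the non-exceptional cubes. For $Q\in{\mathcal E}(P)$ put
$$\Phi(Q)=\sup_\xi\sum_{R\in{\mathcal C}:\ Q\subseteq R\subseteq P}(v_R^\xi)^2.$$
Let $\beta_Q\ge0$ be the difference between the values of $\Phi$ at $Q$ and at its parent, with $\beta_P=\Phi(P)$. Observe that $\beta_Q=0$ unless $Q\in{\mathcal C}$.
On ${\mathcal E}(P)$ the averages $\av{\mu}_Q$ are within a factor $2$ of $\av{\mu}_P$. Hence
$$\sup_\xi\sum_{Q\in{\mathcal C}\cap{\mathcal E}(P)}\av{\mu}_Q^2(v_Q^\xi)^2\chi_Q\le16\sum_{Q\in{\mathcal E}(P)}\beta_Q\av{\mu}_Q^2\chi_Q.$$
By (\ref{A}), the integral of the right-hand side against $u$ is at most
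$$16A\sum_{Q\in{\mathcal E}(P)}\beta_Q\,\mu(Q)\le16A\int_P\sup_\xi\sum_{k\in I_j}(v_k^\xi)^2\,\mu\,dy.$$
Summing over $P$ and applying Lemma \ref{qv} finishes the proof. \qed

\section{Proofs of Theorems \ref{main} and \ref{two}}
\subsection{Proof of Theorem \ref{two}}
The operator $(D_m^i)^2$ splits into $m$ parts, according to the generation modulo $m$. By Lemma \ref{red} and monotone convergence, it suffices to prove that
\begin{equation}\label{goal}
\int\sup_\xi\Big(\sum_{Q\in{\mathcal F}}d_Q(e_\xi g\si)^2\chi_Q\Big)u\le c_nr\log^3r\,[u,\si]_r\int g^2\si
\end{equation}
for every finite ${\mathcal F}\subset{\mathcal L}$ and every $g\ge0$ in $L^2(\si)$. Here we have written $f=g\si$ and split $f$ into four nonnegative parts.

Assume first that, for some integer $k\ge0$,
\begin{equation}\label{ratio}
2^k\le\av{\si}_{r',Q}/\av{\si}_Q<2^{k+1}\qquad(Q\in{\mathcal F}).
\end{equation}
Let $P$ be a maximal cube of ${\mathcal F}$, and let
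$$a=a_P=\Big(\frac1{\si(P)}\int_Pg^{3/2}\si\Big)^{2/3}.$$
If $a=0$, the cubes in $P$ contribute nothing. Otherwise write $g\si=\mu_1-\mu_2$ on $P$, where $\mu_1=(g+a)\si$ and $\mu_2=a\si$.

Set $s=(k+1)r$ and $r_k=3s$. By (\ref{ratio}) and H\"older's inequality,
$$\av{\si}_{s',P}\le\av{\si}_P^{k/(k+1)}\av{\si}_{r',P}^{1/(k+1)}\le2\av{\si}_P$$
and
$$\av{g\si}_{r_k',P}\le\av{g^{3/2}\si}_P^{2/3}\av{\si}_{s',P}^{1/3}\le2a\av{\si}_P.$$
So $\mu_1$ and $\mu_2$ satisfy (\ref{top}) on $P$ with $r_k$ in place of $r$. Let ${\mathcal X}_1$ and ${\mathcal X}_2$ be the families given by Proposition \ref{key}.
Let ${\mathcal X}_3$ consist of the maximal cubes $Q\in{\mathcal L}$ in $P$ with $\int_Qg\si>4a\si(Q)$. Since $\mu_i\ge a\si$ and $\mu_i(P)\le2a\si(P)$, the union of the three families has $\si$-measure at most $\si(P)/2$.

Let ${\mathcal C}$ be the family of those cubes of ${\mathcal F}$ in $P$ that are not contained in a cube of ${\mathcal X}_1\cup{\mathcal X}_2\cup{\mathcal X}_3$. For $Q\in{\mathcal C}$,
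$$\av{\mu_i}_Q\av{u}_Q\le5a\av{\si}_Q\av{u}_Q\le5a2^{-k}[u,\si]_r.$$
By Proposition \ref{key}, ${\mathcal C}$ contributes to the left-hand side of (\ref{goal}) at most
$$c\,2^{-k}r_k\log^3r_k\,[u,\si]_r\,a_P^2\si(P).$$

Remove ${\mathcal C}$ from ${\mathcal F}$ and repeat with the maximal remaining cubes. The cubes $P$ obtained in this way have pairwise disjoint subsets $E_P$ with $\si(E_P)\ge\si(P)/2$.
Let $M_\si$ be the dyadic maximal operator with respect to $\si$. It is bounded on $L^{4/3}(\si)$ with an absolute constant, and so
$$\sum_Pa_P^2\si(P)\le2\int M_\si(g^{3/2})^{4/3}\si\le c\int g^2\si.$$
Finally, a general ${\mathcal F}$ is a union over $k$ of families satisfying (\ref{ratio}), and
$\sum_k2^{-k}r_k\log^3r_k\le c\,r\log^3r$. This proves (\ref{goal}). \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{corol}}
Let $p\ge2$, $w\in A_p$ and $\si=w^{-1/(p-1)}$. We claim that for every $r\ge2$,
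\begin{equation}\label{lp}
\|\MS_{\a,\psi}\|_{L^p(w)}^2\le c\,\ga(\a)^2r\log^3r\,[w]_{A_p}^{\frac{p-2}{p-1}}\sup_Q\av{w}_Q^{\frac1{p-1}}\av{\si}_{r',Q}.
\end{equation}
For $p=2$ this is Theorem \ref{two}. For $p>2$, take $g\ge0$ of norm one in $L^{(p/2)'}(w)$. Put $\theta=\frac{p-2}{p-1}$ and $h=g^{1/\theta}w$, so that $\|h\|_{L^{p'}(\si)}=1$.
We apply Theorem \ref{two} to the pair
$$u=gw=h^\theta w^{1-\theta},\qquad\widetilde\si=\si(Mh)^{-\theta}.$$
Since $\av{u}_Q\le\av{h}_Q^\theta\av{w}_Q^{1/(p-1)}$ and $Mh\ge\av{h}_Q$ on $Q$, the constant $[u,\widetilde\si]_r$ does not exceed the supremum in (\ref{lp}).
By H\"older's inequality and Buckley's theorem,
$$\int|f|^2\widetilde\si^{-1}\le\|f\|_{L^p(w)}^2\|Mh\|_{L^{p'}(\si)}^\theta\le c[w]_{A_p}^\theta\|f\|_{L^p(w)}^2.$$
Taking the supremum over $g$ gives (\ref{lp}).

With $r$ as in (\ref{rh}), the supremum in (\ref{lp}) is at most $2[w]_{A_p}^{1/(p-1)}$. This proves Theorem \ref{main} for $p\ge2$. The case $1<p<2$ follows from the case $p=2$ by sharp extrapolation.

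If $w\in A_s$ with $s<p$, choose $r\ge2$, depending only on $p$ and $s$, such that $r'(s-1)\le p-1$. The supremum in (\ref{lp}) is then at most $[w]_{A_s}^{1/(p-1)}$, while $[w]_{A_p}\le[w]_{A_s}$.
This gives part (ii) of Corollary \ref{corol}. Part (i) is Theorem \ref{two} with $r=2$ and $\si=1/Mu$, because $[u,1/Mu]_2\le1$. \qed

\section{Proof of Theorem \ref{weak}}
\subsection{The upper bound}
Given $t>0$, let $u$ be the characteristic function of $\{M(|f|^q)\le t^q\}$, and let $\si=\max(|f|,t)$. Then $[u,\si]_{q'}\le2t$ and $|f|^2/\si\le t^{1-q}|f|^q$.
By Theorem \ref{two} with $r=q'$, Chebyshev's inequality and the weak type of $M$,
$$|\{\MS_{1,\psi}(f)>At\}|\le c\Big(1+\frac{q'\log^3q'}{A^2}\Big)\frac{\|f\|_{L^q}^q}{t^q}.$$
It remains to take $A^2=q'\log^3q'$.

\subsection{The lower bound}
As in the divergence examples of Konyagin \cite{K} and Bochkarev \cite{Bo}, we store many functions in one positive function by means of very high frequencies.
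The choice of these functions is suggested by the hashing construction that bounds the probabilistic rank of the order relation; see \cite{AW}.

Since $\widehat\psi\not\equiv0$, after a rotation we may assume that the integral of $\psi$ over the last $n-1$ variables does not vanish identically.
The convolution of $\psi$ with ${\rm sgn}\,z_1$ is then a continuous function $\phi(y_1)$ which is not identically zero. Fix $s_0$ and $0<b\le1$ such that $|\phi(s)|\ge2b$ for $|s-s_0|\le b$.

Let $I\subset[0,1]$ be an interval with centre $c_I$. Suppose that $|g|\le1$ on $\R^n$ and that
\begin{equation}\label{step}
g(z)=\pm\,{\rm sgn}(z_1-c_I)\ \text{ on }(I\setminus E)\times[0,1]^{n-1},\quad\text{where }|E|\le\eta|I|.
\end{equation}
Let $\beta$ be small, $\beta|I|/2\le t\le\beta|I|$, $|y_1-c_I-s_0t|\le bt$, and let the other coordinates of $y$ lie in $[\frac14,\frac34]$. By (\ref{cond}),
$$|g*\psi_t(y)|\ge2b-c(\beta^\e+\eta/\beta).$$
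Fix $\beta$ and then $\eta$ so that the right-hand side is at least $b$. It follows that there is an interval $I^*\subset I$ with $|I^*|=c_1|I|$ such that, for
$x\in I^*\times[\frac13,\frac23]^{n-1}$, the range $\beta|I|/2\le t\le\beta|I|$ contributes at least $c_2$ to $S_{1,\psi}(g)(x)^2$. The constants $c_1,c_2>0$ depend only on $n$ and $\psi$.

Let $k\ge1$, and let $K\ge4$ be the least even integer with $K\ge k/\eta$. For $z\in[0,1)^n$, denote by $d_j(z)$ the $j$th digit of $z_1$ in base $K$. Put
$$
\omega_{j,s}(z)=\begin{cases}1&\text{if }d_j(z)=s\text{ and }d_{j+1}(z)\ge K/2,\\0&\text{otherwise.}\end{cases}
$$
For $x\in[0,1)^n$ define
$$g_x=\chi_{[0,1)^n}\prod_{j=1}^k(-1)^{\omega_{j,d_j(x)}}.$$
Let $I_j(x)$ be the $K$-adic interval of length $K^{-j}$ that contains $x_1$. For $z_1\in I_j(x)$, the factors with index less than $j$ are constant, and the $j$th factor is $-{\rm sgn}(z_1-c_{I_j(x)})$.
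A factor with index $l>j$ equals $1$ unless $d_l(z)=d_l(x)$, and this happens on a proportion $1/K$ of the interval. So $g_x$ satisfies (\ref{step}) with $I=I_j(x)$ for every $j\le k$.
The number of $j\le k$ with $x_1\in I_j(x)^*$ has mean $c_1k$, so it is at least $c_1k/2$ for a set of $x_1$ of measure at least $c_1/2$. Consequently,
\begin{equation}\label{gx}
|\{x\in[0,1)^n:S_{1,\psi}(g_x)(x)\ge c\sqrt k\}|\ge c.
\end{equation}

Now let $F(\theta)=\sum_{|l|<2k}(1-\frac{|l|}{2k})e^{il\theta}$ be the Fej\'er kernel. For a large integer $N$, set
$$
f_N(z)=\chi_{[0,1)^n}(z)\prod_{j=1}^k\prod_{s=0}^{K-1}F\big(N^{jK+s}z_1+\pi\omega_{j,s}(z)\big)
$$
and
$$\xi_N(x)=\Big(\sum_{j=1}^kN^{jK+d_j(x)},0,\dots,0\Big).$$
Then $0\le f_N\le(2k)^{kK}$. Expand the product and let $N\to\infty$. By the Riemann-Lebesgue lemma, $\|f_N\|_{L^1}\to1$, and
$$e_{\xi_N(x)}f_N\to\Big(1-\frac1{2k}\Big)^kg_x$$
in the weak-$*$ topology of $L^\infty$. By Fatou's lemma,
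$$\liminf_{N\to\infty}\MS_{1,\psi}(f_N)(x)\ge\tfrac12S_{1,\psi}(g_x)(x).$$
In view of (\ref{gx}), $\|\MS_{1,\psi}(f_N)\|_{L^{q,\infty}}\ge c\sqrt k$ for large $N$, whereas
$\|f_N\|_{L^q}\le2(2k)^{kK/q'}$. The choice $k\simeq(q'/\log q')^{1/2}$ keeps the last quantity bounded and gives the lower bound. \qed

\section{Concluding remarks}
For $p>2$, the optimal power of $[w]_{A_p}$ for $\MS_{\a,\psi}$ lies between $\max(\frac12,\frac1{p-1})$ and $\frac{p}{2(p-1)}$. By Corollary \ref{corol}, the power $\frac12$
is restored as soon as $A_p$ is replaced by a smaller class $A_s$. We do not know whether the exponent in (\ref{ler}) holds for $\MS_{\a,\psi}$ for all $p$.

Two of the three logarithms in Theorem \ref{two} come from the packing argument in Lemma \ref{quiet}, and the third comes from the summation over $\la$. The factor $\sqrt{\log(2\a)}$ comes from the separation of scales.
It would be interesting to decide whether $\|\MS_{1,\psi}\|_{L^2(w)}\le c[w]_{A_2}$. We recall that for the weak type $(2,2)$ norm of the dyadic square function a logarithmic correction has recently been shown to be necessary \cite{O}.

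Theorem \ref{weak} leaves a gap between the exponents $\frac14$ and $\frac12$. This resembles the gap for Fourier series between the divergence theorem of \cite{K}, near $L\sqrt{\log L}$,
and the recent convergence theorem in $L\log L$ \cite{OA}.

Finally, the proof of (\ref{kron}) uses that the functions $e_\xi$ are characters. It does not cover modulations by polynomial phases of higher degree, and we leave open whether Theorem \ref{main} extends to them.

\end{document}
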